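\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\sA}{{\sf A}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\pa}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf On the four-derivative quantum corrections\\
in 4D N = 2 superconformal field theories:\\[1mm]
four loops and the exact planar limit}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kuzenko and McArthur found that, in $SU(N)$ SYM with $2N$ fundamental
hypermultiplets, the $F^4$ term receives a two-loop correction of order $N^3$,
contrary to the Dine-Seiberg conjecture. We study this term along an arbitrary
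real ray of the Coulomb branch of any Lagrangian $\cN=2$ superconformal theory.
To all orders, its deviation from the one-loop value depends on the couplings
only through the running couplings of the fields that stay massless. We compute
the deviation to three loops in general, and to four loops for the background of
Kuzenko and McArthur. For probe backgrounds in the planar limit we obtain it
exactly in the 't~Hooft couplings, in terms of the localization matrix model.
In superconformal QCD the planar coefficient decreases from its one-loop value
to zero. In affine ADE quivers it tends to the value expected for a fractional
D3-brane. The conjecture therefore fails even at large $N$ in theories with
supergravity duals. It holds on every ray only for products of $\cN=4$ theories
and of the $USp(2N)$ theories with one antisymmetric and four fundamental
hypermultiplets.
\end{abstract}

\section{Introduction}

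Dine and Seiberg argued \cite{DS} that, on the Coulomb branch of an $\cN=2$
superconformal theory, the four-derivative functional \cite{dWGR}
\be
\int \rd^4x\,\rd^8\theta\,\ln W\ln\bar W=\Upsilon+\dots~,\qquad
\Upsilon=\int \rd^8z\,\frac{W^\alpha W_\alpha\bar W_{\dot\alpha}\bar W^{\dot\alpha}}
{\phi^2\bar\phi^2}
\label{F4}
\ee
is generated at one loop only. Here $\phi$ and $W_\alpha$ are the $\cN=1$
components of $W$. Kuzenko and McArthur \cite{KM} put this to a two-loop test
with $SU(N)$ broken to $SU(N-1)\times U(1)$. They found that the theory with $2N$
fundamental hypermultiplets and $\cN=4$ SYM differ by a term of order $g^2N^3$.
They later showed that the two-loop term vanishes in $\cN=4$ SYM \cite{KM4}.
They also proposed that the conjecture survives, at least at large $N$, in
theories with supergravity duals. Their examples were $\cN=4$ SYM, the $USp(2N)$
theory with one antisymmetric and four fundamental hypermultiplets, and the
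quiver theories.

It has since been understood that $W$ is a dilaton multiplet. When the massless
fields form a conformal theory, anomaly matching fixes the coefficient of
(\ref{F4}) in terms of $a_{\rm UV}-a_{\rm IR}$ \cite{ST,KS}. When they do not,
the dilaton amplitude runs \cite{LPR} and is a version of the
$\tilde a$-function of Jack and Osborn \cite{JO,BKRV}. Separately, the scale
anomaly of an $\cN=2$ superconformal theory with local couplings has been related
to its partition function on $S^4$ \cite{GGK,GHKSST}. We take these ideas, and
the use of background couplings in \cite{DS}, as our starting point.

We write the correction as $C\,\Upsilon/(4\pi)^2$, and denote the one-loop value
of $C$ by $C_1$. Let $y=8\pi^2/g^2$ be the matrix of running couplings of the
massless fields, and let $b=\mu\,\rd y/\rd\mu$. Our results are as follows.

\noindent (i) To all orders, $C-C_1$ depends on the couplings only through $y$,
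taken at the scale of the process. In any theory,
\be
C=C_1+\tfrac14\,\tr(b\,y^{-1})+\tfrac18\,\tr(b\,y^{-1}b\,y^{-1})+O(y^{-3})~.
\label{three}
\ee
For the background of \cite{KM} we also obtain the four-loop term,
eq.~(\ref{KMray}).

\noindent (ii) Let the vacuum expectation value have a fixed number of non-zero
eigenvalues as $N\to\infty$. Then $C$ is of order $N$ and, to all orders in the
't~Hooft couplings,
\be
C=C_1+\tfrac12\sum_i b_i\,\langle\tr\,a_i^2\rangle+O(N^0)~.
\label{planar}
\ee
The sum is over the gauge factors, and the average is taken in Pestun's matrix
model \cite{Pestun}.

\noindent (iii) The proposal of \cite{KM} is true, at finite $N$ and on every
ray, for its first two examples. These are the only interacting theories with
that property, apart from their products. The proposal is false for quivers, and
the failure persists at infinite coupling.

The term $\frac14\tr(b\,y^{-1})$ is the leading coupling dependence of
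$2\tilde a$ found in \cite{JO}. Here it accounts for the effect seen in
\cite{KM}. The case $b=0$ of (i) reproduces \cite{ST,KS}. To our knowledge the
three- and four-loop terms, the formula (\ref{planar}) and the statements in
(iii) are new.

We work in perturbation theory, without instantons. We make the usual
assumptions that dimensional reduction preserves $\cN=2$ supersymmetry with the
couplings promoted to chiral superfields, and that massive fields contribute
through local operators.

Section 2 fixes the notation. In section 3 we derive a representation for $C$
valid to all orders. It is evaluated up to four loops in section 4, and in the
planar limit in section 5. Sections 6--8 treat the theories discussed in
\cite{KM}. Appendix A checks the two-loop term against the supergraphs of
\cite{KM}, and appendix B derives a strong-coupling limit used in section 7.

\section{$\cN=2$ SYM setup}

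Consider a semisimple gauge group and hypermultiplets in a representation R, with
$\tr_{\rm Ad}\Phi^2=\tr_{\rm R}\Phi^2$. We collect the gauge couplings in an
invariant bilinear form $y_0$. For an $SU(N)$ factor,
$y_0(\Phi,\Phi)=(8\pi^2/g^2)\,\tr_{\rm F}\Phi^2$, and we use the same letter for
the number $8\pi^2/g^2$. The vector multiplet action is
\be
S_{\rm vector}=\frac1{32\pi^2}\int \rd^4x\,\rd^4\theta\;\cY_0(\cW,\cW)+{\rm c.c.}~,
\qquad y_0={\rm Re}\,\cY_0~.
\label{action}
\ee
The chiral measure is normalized by
$\int\rd^4x\,\rd^4\theta f(W)=\int\rd^6z\,(f''W^\alpha W_\alpha
-\frac14f'\bar D^2\bar\phi)$. This gives both (\ref{F4}) and the $\cN=1$ action
of \cite{KM}.

The background is $\cW=WH$, with $H$ a fixed Hermitian element of the Cartan
subalgebra. We call it a ray. The fields neutral under $H$ form the
{\it massless theory}. Its gauge algebra is the centralizer $\fh$ of $H$, and its
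hypermultiplets span ${\rm R}_0=\ker H$. Its $\beta$-function is the bilinear
form on $\fh$
\be
b(\Phi,\Phi)=\tr_{{\rm Ad}\,\fh}\Phi^2-\tr_{{\rm R}_0}\Phi^2~,\qquad
b(H,\,\cdot\,)=0~.
\label{b}
\ee
For $SU(M)$ with $N_f$ fundamentals, $b=2M-N_f$.

The remaining $n_V$ vector multiplets and $n_H$ hypermultiplets have mass
operator ${\cal M}=WH$. The prepotential is one-loop exact in perturbation theory
\cite{Seiberg}. Hence the $\overline{\rm DR}$ coupling of the massless theory is
\be
\cY(\Phi,\Phi)=\cY_0(\Phi,\Phi)+(\tr_V-\tr_H)\Big(\Phi^2\ln\frac{\cal M}{\mu}\Big)~,
\label{match}
\ee
where the traces run over the massive vector multiplets and hypermultiplets.
Equivalently,
\be
\cY=\cY_0-b\,X+{\rm const}~,\qquad X=\ln(W/\mu)~,\qquad y={\rm Re}\,\cY~.
\label{Y}
\ee
We write $\pa_b$ for the derivative with respect to $y$ in the direction $b$. On
functions of $y$,
\be
\mu\,\frac{\rd}{\rd\mu}=\pa_b~,\qquad \pa_X=\pa_{\bar X}=-\tfrac12\pa_b~.
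\ee

Beyond two loops $C$ turns out to be non-local, so we define it on the mass
shell. Take the amplitude for four photons of the multiplet $W$, with photons 1
and 2 coming from $W_\alpha$ and the other two from $\bar W_{\dot\alpha}$. At
leading order in the momenta over the masses, this amplitude equals $C(s,t)$
times the tree amplitude of $\Upsilon/(4\pi)^2$. Here $s=-(p_1+p_2)^2$. The
one-loop value is \cite{BKT}
\be
C_1=\tfrac1{12}(5n_V+n_H)~.
\label{C1}
\ee

\section{Functional representation for the $F^4$ corrections}

Following \cite{DS}, we promote $\cY_0$ to a background chiral superfield. We
then integrate out the massive fields, counting $X$ and $\cY_0$ as dimensionless.

Any operator accompanied by a negative power of $W$ is suppressed by the masses
and can be dropped. The remaining operators which contain massless fields are
those of the two-derivative action. By $\cN=2$ supersymmetry, this depends on the
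background only through (\ref{Y}).

For constant $\cY_0$, the term linear in the quantum vector multiplets is
proportional to the free equation of motion of $W$, because $b(H,\cdot)=0$. So no
one-particle reducible graph contributes to $C$.

The local four-derivative terms without quantum fields are full superspace
integrals. The holomorphic four-derivative terms listed in \cite{AABE} are
excluded by dimension and $U(1)_R$ charge. The four-derivative effective action
is therefore
\be
\Gamma=w[\cY,\bar\cY]+\frac1{(4\pi)^2}\int \rd^4x\,\rd^8\theta\;
\cH(X,\bar X,\cY_0,\bar\cY_0)~.
\label{split}
\ee
Here $w$ is the minimally subtracted vacuum functional of the massless theory
with local couplings $\cY$.

\subsection{The scale anomaly}

The overall divergences of $w$ are local and depend only on $\cY$ and $\bar\cY$.
So, for some function $K$,
\be
\mu\frac{\rd w}{\rd\mu}=\frac{2}{(4\pi)^2}\int \rd^4x\,\rd^8\theta\;K(y)~,
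\label{anomaly}
\ee
where the derivative includes the running of $\cY$. For superconformal theories
this is the anomaly of \cite{GHKSST}. The full functional $\Gamma$ obeys the same
equation with a function $K_0(y_0)$, which is independent of $W$.

To normalize $K$, let $\cY$ vary by $\beta\chi$, with $\beta$ a constant form and
$\chi$ chiral. By (\ref{action}), the top component of $\chi$ couples to
$\beta(\Phi,\Phi)/32\pi^2$. Write the Euclidean two-point function of this
operator as
\be
\langle\beta(\Phi,\Phi)(x)\;\beta(\bar\Phi,\bar\Phi)(0)\rangle
=\frac{16\,\cG(\beta;x)}{x^4}~.
\ee
The part of $w$ bilinear in $\chi$ and $\bar\chi$ is then
\be
\frac1{(4\pi)^2}\int \rd^4x\,\rd^8\theta\;\tfrac14\,\bar\chi\,\Pi\,\chi~,\qquad
\Pi(\beta;p)=\frac1{\pi^2}\int \rd^4x\;\re^{{\rm i}px}\,\frac{\cG(\beta;x)}{x^4}~.
\label{Pi}
\ee
If $\cG$ is independent of $x$, then $\Pi=\cG\ln(\mu^2/p^2)+{\rm const}$, and
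(\ref{anomaly}) gives
\be
\pa_\beta^2K=\cG(\beta)~.
\label{Hess}
\ee
The free propagator is $\langle\Phi\bar\Phi\rangle=2y^{-1}/x^2$. At lowest order,
therefore,
\be
\cG(\beta)=\tfrac12\tr(\beta y^{-1})^2~,\qquad K=-\tfrac12\ln\det y~.
\label{free}
\ee
The $l$-loop term of $K$ is homogeneous of degree $1-l$ in $y$ for $l\geq2$.

\subsection{Evaluation of $\cH$}

Let the index $A$ run over $X$ and the components of $\cY_0$, and put
$\omega_{A\bar B}=\pa_A\pa_{\bar B}\cH$. Only $\omega$ enters (\ref{split}).
Perturbation theory is insensitive to constant shifts of ${\rm Im}\,\cY_0$ and of
the phase of $W$. So $\omega$ depends only on the real parts of its arguments,
and $\mu\,\pa_\mu\omega=-2\pa_X\omega$. Differentiating (\ref{split}) with
respect to $\ln\mu$ gives
\be
\pa_X\,\omega_{A\bar B}=\pa_A\pa_{\bar B}(K-K_0)~.
\ee

Set $B=X$, so that $K_0$ drops out, and use
$\pa_X\omega_{A\bar X}=\pa_A\omega_{X\bar X}$. This gives
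\be
\pa_A\big(\omega_{X\bar X}-\pa_{\bar X}K\big)=0\qquad\mbox{for all }A~.
\ee
The bracket depends only on real parts, so it is a constant. At $y_0\to\infty$ it
reduces to the one-loop coefficient. Hence
\be
\omega_{X\bar X}=C_1-\tfrac12\,\pa_bK(y)
\label{omega}
\ee
to all orders. The argument of \cite{DS} amounts to omitting the last term.

The coefficient of $\Upsilon$ in $\cH$ is
\be
W^2\bar W^2\pa_W^2\pa_{\bar W}^2\cH=(1-\pa_X)(1-\pa_{\bar X})\,\omega_{X\bar X}~.
\ee
Let $C_w$ be the contribution of $w$ to the amplitude, with the source
(\ref{Y}). Then
\be
C=C_1-\tfrac12\big(1+\tfrac12\pa_b\big)^2\,\pa_bK(y)+C_w(y,s/\mu^2,t/s)~.
\label{master}
\ee
Every graph in $C_w$ has at least one insertion of $bX$ and one of $b\bar X$.

Apart from $C_1$, everything in (\ref{master}) is determined by the massless
theory. The amplitude does not depend on $\mu$, so we may put $\mu^2=-s$. Thus
$C-C_1$ is a function of $y(\sqrt{-s})$ and $t/s$ alone, and it vanishes when
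$b=0$.

\section{Quantum corrections up to four loops}

An $L$-loop term of the full theory is of order $y^{1-L}$. An $l$-loop graph of
the massless theory with $k$ insertions of $bX$ or $b\bar X$ is of order
$y^{1-k-l}$. Up to four loops, $C_w$ therefore needs only the graphs with $k=2$,
$l\leq2$, and those with $k=3$, $l=1$.

\subsection{Reduction to a two-point function}

Write $X=X_0+\chi$. The full kernel of $\bar\chi\chi$ in $(4\pi)^2\Gamma$ is
\be
P=\omega_{X\bar X}+\tfrac14\Pi(b;p)~.
\ee
It is independent of $\mu$, so it is a function of $y(p)$.

Next consider the one-loop graph with two insertions of $\chi$ and one of
$\bar\chi$. It contains the free propagator $\langle\cW\cW\rangle$. This is
chiral in both arguments, and its dimension and $U(1)_R$ charge make it
proportional to the chiral delta-function. The two chiral insertions therefore
merge, and the graph depends only on their total momentum. We may evaluate it
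with one of them constant, which amounts to a shift of $X_0$. The same is true of
the local terms.

Up to $O(y^{-4})$, the kernels of $\frac12\bar\chi\chi^2$ and
$\frac14\bar\chi^2\chi^2$ are thus $\pa_XP$ and $\pa_X\pa_{\bar X}P$. Substitute
$\chi=\varphi-\frac12\varphi^2+\dots$, where $\varphi=\delta W/W$, and collect
the coefficient of $\frac14\bar\varphi^2\varphi^2$. The result is
\be
C=\big(1+\tfrac12\pa_b\big)^2P\,\Big|_{p^2=-s}+O(y^{-4})~.
\label{CP}
\ee

The correlator $\cG(b;x)$ is also independent of $\mu$. It is convenient to
regard it as a function $\cG(\hat y)$ of
\be
\hat y=y(\mu)\quad{\rm at}\quad\mu=2\re^{-\gamma-1}/|x|~,
\ee
where $\gamma$ is Euler's constant. To pass to momentum space we use
\be
-\frac{\rd}{\rd\ln p^2}\,\frac1{\pi^2}\int \rd^4x\,\re^{{\rm i}px}(x^2)^{\eta-2}
=\Big(\frac4{p^2}\Big)^{\eta}\frac{\Gamma(1+\eta)}{\Gamma(2-\eta)}
=\Big(\frac{4\re^{-2\gamma}}{p^2}\Big)^{\eta}\,\frac{1+O(\eta^3)}{1-\eta}~.
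\ee
On $\cG$, the exponent $\eta$ acts as $\rd/\rd\ln x^2=-\frac12\pa_b$. The point
$x^2=4\re^{-2\gamma}/p^2$ corresponds to $\hat y=y(p)-b$. Hence
\be
\pa_bP=-\tfrac12\big(1+\tfrac12\pa_b\big)^{-1}\re^{-\pa_b}\,\cG(y)+O(y^{-5})~.
\ee
Now $(1+\frac12\pa_b)\re^{-\pa_b}=1-\frac12\pa_b+O(\pa_b^3)$. So (\ref{CP})
becomes
\be
\pa_bC=-\tfrac12\big(1-\tfrac12\pa_b\big)\,\cG(y)+O(y^{-5})~,\qquad
y=y(\sqrt{-s})~.
\label{ODE}
\ee

\subsection{Evaluation of the three-loop term}

The first correction to $\cG$ vanishes at $x\neq0$ when the hypermultiplets are
in the adjoint. In general it is therefore given by the difference between the
hypermultiplet loops for ${\rm R}_0$ and for the adjoint in the scalar
propagator. This difference replaces $y$ by
$y+\frac12b\,(\ln(p^2/\mu^2)-2)$, which becomes $\hat y$ in position space. Hence
\be
\cG(\hat y)=\tfrac12\tr(b\hat y^{-1})^2+O(\hat y^{-4})~.
\label{G1}
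\ee
For the same reason, the two-loop term of $K$ is a multiple of $\tr(by^{-1})$.

By (\ref{free}) and (\ref{master}), the term of order $y^{-1}$ in $C$ is
$\frac14\tr(by^{-1})$. Each contribution of order $y^{-2}$ is a multiple of
$\tr(by^{-1})^2$. Eqs.~(\ref{ODE}) and (\ref{G1}) fix the total coefficient to be
$\frac18$. This establishes (\ref{three}), with $y$ taken at $\mu^2=-s$.

\subsection{Evaluation of the four-loop term}

Let the interacting part of the massless theory be $SU(M)$ with $N_f$
fundamentals, and put $n=M^2-1$. The next correction to $\cG$ was computed in
\cite{BFKLM}. Eqs.~(2.18), (2.20), (2.23), (2.43) and (2.45) of that paper show
that the reducible graphs again give (\ref{G1}). They also show that the poles of
the irreducible graphs cancel, leaving the relative correction
\be
-\frac{\zeta(3)}{y^2}\Big(9M^2+\frac{9N_f}{2M}+21Mb\Big)~.
\label{BFKLM}
\ee

One further term must be added, as pointed out in \cite{evan}. The one-loop
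$\cN=4$ correction vanishes at $x\neq0$ only in $d=4$, and in $d=4-2\epsilon$ it
is multiplied by a coupling counterterm.

To compute this term, let two scalars with momenta $k_{1,2}$ and total momentum
$p$ exchange a vector of momentum $l$, and emerge with momenta $q_{1,2}$. In
Feynman gauge the exchange gives the factor
\be
g^2M\,\big(k_1^2+k_2^2+q_1^2+q_2^2-l^2-2p^2\big)/l^2~.
\ee
The first four terms cancel against the $\cN=4$ self-energies, and the fifth
against the quartic vertex. The last term gives the standard two-loop propagator
integral, which equals $6\zeta(3)/((4\pi)^4p^2)$. It contributes
\be
-\frac{nb^2}{2}\,\frac{6\zeta(3)M}{y_B^3}\,(p^2)^{-2\epsilon}
\ee
to $\Pi$, where $y_B=y+b/2\epsilon$ is the bare coupling. Expand this to first
order in $b/\epsilon$ and read off the coefficient of $-\ln p^2$. The outcome is
that $18\zeta(3)Mb/y^2$ is added to (\ref{BFKLM}). Thus
\be
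\cG(\hat y)=\frac{nb^2}{2\hat y^2}\Big(1-\frac{\kappa}{\hat y^2}+O(\hat y^{-3})\Big)~,
\qquad \kappa=\zeta(3)\Big(9M^2+\frac{9N_f}{2M}+3Mb\Big)~.
\ee

With a single coupling, (\ref{ODE}) can be integrated using $C\to C_1$ as
$y\to\infty$. We obtain
\be
C=C_1+\frac{nb}4\Big\{\frac1y+\frac{b}{2y^2}-\frac{\kappa}{3y^3}\Big\}+O(y^{-4})~.
\label{four}
\ee

\section{The planar limit}

Let the gauge group be $\prod_iSU(d_iN)$, with hypermultiplets in the fundamental
and two-index representations. We send $N\to\infty$ keeping fixed
\be
\xi_i=y_{0,i}/N=8\pi^2/\lambda_i~,\qquad \lambda_i=g_i^2N~.
\ee
We call a ray a {\it probe} if the non-zero eigenvalues of $H$ do not depend on
$N$. There are then $O(N)$ massive multiplets, so $C_1=O(N)$.

The large factors of $\fh$ have their ranks lowered by $O(1)$. Therefore their
coefficients $b_i$ are $O(1)$, and $y_i/N=\xi_i+O(1/N)$ at fixed $s/|\phi|^2$.
The other factors of $\fh$ have dimension $O(1)$, and they also have $b=O(1)$.
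Indeed, the massless hypermultiplets charged under them are either $O(1)$ in
number, or $O(N^2)$ in number with charges $O(1/N)$. These factors contribute
only $O(1/N)$ to $C$.

Both $w$ and $K$ are of order $N^2$ as functions of $\cY/N$. Each insertion of
$bX$, and each derivative $\pa_b$, costs a factor $1/N$. Since $C_w$ has at least
two insertions, (\ref{master}) reduces to
\be
C=C_1-\tfrac12\sum_ib_i\,\frac{\pa K}{\pa y_i}+O(N^0)~.
\label{planarK}
\ee
Only the term of order $N^2$ in $K$ is needed here. That term is not affected by
an $O(1)$ change of the ranks. It can therefore be computed in the original
superconformal theory, where (\ref{Hess}) holds exactly.

In a superconformal theory, the two-point function of the dimension-two chiral
primaries is proportional to the Hessian of $\ln Z$, where $Z$ is the partition
function on $S^4$ \cite{GGK,GHKSST}. Without instantons \cite{Pestun},
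\be
Z=\int\rd a\;\re^{-y_0(a,a)}\,
\frac{\prod_{\alpha}|\alpha(a)|\,\Xi(\alpha(a))}{\prod_{\varpi\in{\rm R}}\Xi(\varpi(a))}~,
\qquad
\Xi(x)=\prod_{k\geq1}\Big(1+\frac{x^2}{k^2}\Big)^k\re^{-x^2/k}~.
\label{Z}
\ee
The integral is over the Cartan subalgebra, $\alpha$ runs over the roots and
$\varpi$ over the weights.

At weak coupling $\ln Z=-\frac12\ln\det y_0+{\rm const}+O(y_0^{-2})$. Comparison
with (\ref{free}) shows that $K$ and $\ln Z$ have the same Hessian. Both
gradients vanish at $y_0\to\infty$, so the gradients are equal as well:
\be
\pa K/\pa y_i=-\langle\tr\,a_i^2\rangle~.
\ee
Substituting this in (\ref{planarK}) gives (\ref{planar}). The planar coefficient
is thus local, and the saddle point of (\ref{Z}) sums its perturbation series.

To analyse the saddle point we shall use
\be
\begin{gathered}
\ln|x|=\int_0^\infty\frac{\rd\nu}{\nu}\big(\re^{-\nu}-\cos\nu x\big)~,\\
\ln\Xi(x)=-\int_0^\infty\frac{\rd\nu}{\nu}\;u(\nu)
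\Big(\cos\nu x-1+\tfrac12\nu^2x^2\Big)~,\qquad u=\frac1{\cosh\nu-1}~.
\end{gathered}
\label{reps}
\ee
The planar actions below are strictly convex and invariant under $x\to-x$. Their
minimizing densities are therefore unique and even. A hat on a density denotes
its Fourier transform.

\section{$SU(N)$ SYM with $2N$ hypermultiplets in the fundamental}

\subsection{The ray with unbroken $SU(N-1)$}

The background of \cite{KM} is
$H={\rm diag}(N-1,-1,\dots,-1)/\sqrt{N(N-1)}$. Here $n_V=2(N-1)$ and $n_H=2N^2$.
The massless theory is pure $SU(N-1)$ SYM together with a free vector multiplet.
So $n=N(N-2)$, $b=2(N-1)$ and $\kappa=15\zeta(3)(N-1)^2$, and (\ref{four}) reads
\be
\begin{split}
C={}&\frac{N^2+5N-5}{6}\\
&+\frac{N(N-1)(N-2)}2\Big\{\frac1y+\frac{N-1}{y^2}
-\frac{5\zeta(3)(N-1)^2}{y^3}\Big\}+O(y^{-4})~.
\end{split}
\label{KMray}
\ee
The fields charged under $SU(N-1)$ are $2N$ fundamental hypermultiplets of mass
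$m=|\phi|/\sqrt{N(N-1)}$, and two fundamental vector multiplets of mass $Nm$.
Eq.~(\ref{match}) then gives
\be
y=\frac{8\pi^2}{g^2}+2\ln N+(N-1)\ln\frac{-s}{m^2}~.
\ee
The expansion applies for $|s|\ll m^2$ and $|y|\gg N$.

The two-loop part of the effective action is
\be
\Gamma_{\rm two\mbox{-}loop}=N(N-1)(N-2)\,\frac{g^2}{(4\pi)^4}\,\Upsilon~.
\label{twoloop}
\ee
Its leading term is the $N^3$ contribution of \cite{KM}. Appendix A confirms the
full $N$-dependence. From three loops on, $C$ contains $\ln(-s)$, so it has no
constant-field limit order by order.

\subsection{A probe ray}

Now take $H\propto{\rm diag}(1,-1,0,\dots,0)$. The unbroken $SU(N-2)$ has $2N$
massless flavours, so $b=-4$. Also $n_V=4N-6$ and $n_H=4N$. Let $\rho$ be the
planar eigenvalue density, and let $m_2=\int x^2\rho\,\rd x$. Then
(\ref{planar}) gives
\be
C=2N\big(1-m_2(\lambda)\big)+O(N^0)~.
\label{SQCD}
\ee
At weak coupling $m_2=h-12\zeta(3)h^3+O(h^4)$, with $h=\lambda/16\pi^2$.

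By (\ref{reps}), the density minimizes $\xi\,m_2[\rho]+E[\rho]$, where
\be
E[\rho]=\int_0^\infty\frac{\rd\nu}\nu\Big(\hat\rho^2-\re^{-\nu}+u\,(1-\hat\rho)^2\Big)
=E[\rho_*]+\int_0^\infty\frac{\rd\nu}\nu\,(1+u)(\hat\rho-\hat\rho_*)^2~.
\ee
Here $\hat\rho_*=1/\cosh\nu$. This is the infinite-coupling density
$\rho_*=1/(2\cosh\frac{\pi x}2)$ of \cite{PZ}, and its second moment is $1$.

For $\xi>0$ the density $\rho_*$ is not the minimizer, since $E$ is stationary
there and $m_2$ is not. Therefore
\be
\xi\,m_2+E[\rho]-E[\rho_*]<\xi~.
\ee
It follows that $m_2<1$. It also follows that $\rho\to\rho_*$ weakly as
$\xi\to0$. By Fatou's lemma, $m_2\to1$ in this limit. Finally, the minimum is a
concave function of $\xi$ with derivative $m_2$, so $m_2$ increases with
$\lambda$.

Thus the planar coefficient (\ref{SQCD}) is positive at every coupling, and it
decreases monotonically from $2N$ to zero. At infinite coupling the higher loops
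cancel the one-loop term exactly. Positivity is expected of a dilaton amplitude
\cite{KS}, but it was not used in the derivation.

\section{Quiver gauge theories}

Let $\sA$ be an affine ADE Cartan matrix with Dynkin labels $d_i$, so that
$\sA d=0$. The quiver theory has one bifundamental hypermultiplet for each edge
of the diagram.

Take $H\propto{\rm diag}(1,-1,0,\dots,0)$ in the node $i$, and zero in the other
nodes. This describes a pair of fractional branes. At leading order
$n_V=n_H=4d_iN$, and (\ref{b}) gives $b_j=-2\sA_{ji}$. Put
$M_j=\langle\tr\,a_j^2\rangle/N$. Then
\be
C=2N\Big(d_i-\tfrac12\sum_j\sA_{ij}M_j\Big)+O(N^0)~.
\label{quiver}
\ee

At the orbifold point, $\xi_j\propto d_j$, all the nodes have the same normalized
density. Then $M_j\propto d_j$, and the planar coefficient is one-loop exact.
Away from this point it is not. For weak coupling, $M_j=d_j^2/2\xi_j+\dots$.
For strong coupling at fixed ratios of the couplings, appendix B shows that
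\be
C\;\longrightarrow\;2N\Big(\sum_jd_j^2\Big)\,f_i~,\qquad
f_i=\frac{1/g_i^2}{\sum_jd_j/g_j^2}~.
\label{DBI}
\ee
For the two-node quiver with the probes in the first node, for example,
\be
\frac{C}{2N}=
\begin{cases}
1-\dfrac{\lambda_1-\lambda_2}{16\pi^2}+\dots~,&\lambda_{1,2}\ll1~,\\[3mm]
\dfrac{2\lambda_2}{\lambda_1+\lambda_2}~,&\lambda_{1,2}\gg1~.
\end{cases}
\ee

The limit (\ref{DBI}) can be compared with the dual description. A pair of
regular D3-branes consists of $d_j$ pairs of fractional branes of each type. It
has $b_j=0$ for all the large factors, so its planar coefficient is
$2N\sum_jd_j^2$ at any coupling. A fractional brane of type $i$ carries the
fraction $f_i$ of the D3-brane charge and tension, $f_i$ being a period of the
$B$-field \cite{LNV}. If its Born-Infeld action is the same fraction of the
D3-brane action, its $F^4$ coefficient is precisely (\ref{DBI}). The higher-loop
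corrections are what is needed to produce this dependence on the $B$-field.

\section{$\cN=4$ SYM and the $USp(2N)$ theory}

In $\cN=4$ SYM the massless theory is an $\cN=4$ theory on every ray, so $b=0$.

In the $USp(2N)$ theory the unbroken group is $\prod_kU(n_k)\times USp(2m)$. The
massless part of the antisymmetric hypermultiplet consists of an adjoint of each
$U(n_k)$ and an antisymmetric of $USp(2m)$. The fundamentals leave four
fundamentals of $USp(2m)$. Again $b=0$. By section 3, $C=C_1$ to all orders, on
every ray, in both theories.

Conversely, suppose that the two-loop term vanishes on every ray. In rank one the
only superconformal theories are $\cN=4$ SYM and $SU(2)$ with four flavours, and
the latter is the $USp(2)$ theory. In higher rank, let $\varpi$ be a root or a
non-zero weight of R. Take $H$ generic in the hyperplane $\varpi(H)=0$. The
massless charged fields are then exactly those with weights parallel to $\varpi$.

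If no root is parallel to $\varpi$, then $\fh$ is Abelian, and $b$ is non-zero
and negative semidefinite. This gives $\tr(by^{-1})<0$, contrary to the
assumption. So every non-zero weight is parallel to a root. In particular, each
hypermultiplet is charged under at most one simple factor.

If $\varpi$ is a root $\alpha$, then $b$ is supported on the corresponding
$su(2)$, and $\tr(by^{-1})=3b/y$. So this $su(2)$ theory must be conformal. Its
hypermultiplets are either one triplet or four doublets. Doublets require
$\alpha/2$ to be a weight, and this happens only for the long roots of $USp(2N)$.

By Weyl invariance, the non-zero weights of R for each simple factor are those of
the adjoint, or those of one antisymmetric and four fundamentals of $USp(2N)$.
These weights determine R up to singlets. The conjecture therefore holds on every
ray if and only if the theory is a product of the two types of theory above,
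together with free fields.

\section{Discussion}

The conflict found in \cite{KM} comes from the running coupling of the unbroken
gauge group. That coupling depends on $W$, so the scale anomaly of the massless
theory enters the argument of \cite{DS}. The corrected statement is
(\ref{master}). The factor $N(N-1)(N-2)$ in (\ref{twoloop}) is half the product
of the dimension of $SU(N-1)$ and its $\beta$-function coefficient.

The existence of a supergravity dual is not the relevant criterion. When
$b=O(1)$, the correction is of the same order in $N$ as the one-loop term, and
(\ref{planar}) gives it at any 't~Hooft coupling.

Several questions remain open. On the ray of \cite{KM} one has $b=O(N)$, so
(\ref{planar}) does not apply, and our explicit result stops at four loops. The
five-loop term would require the next order of $\cG$, together with genuine
three- and four-point functions of the massless theory. We have not included
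instantons. Nor have we considered photons outside the multiplet that defines the
ray.

\appendix

\section{Two-loop supergraphs}

Here we derive the two-loop term independently, by evaluating the hypermultiplet
supergraphs of \cite{KM}. Let the vector line have charge $e_1$ and the
hypermultiplet lines charges $e_2$ and $e_3$, with $e_1+e_2+e_3=0$. Put
$d=4-2\delta$ and
\be
\begin{gathered}
x_2=s_1e_1-s_2e_2~,\qquad x_3=s_1e_1-s_3e_3~,\\
Q=\textstyle\sum_is_ie_i^2~,\qquad \Delta=s_1s_2+s_2s_3+s_3s_1~,\qquad
F=x_2^2x_3^2\,\re^{-Q}~.
\end{gathered}
\ee
The supergraphs I+II, III and IV of \cite{KM} give $g^2\Upsilon/(4\pi)^4$ times a
squared matrix element of a generator times
\be
T=(2-\delta)J_1-e_2e_3J_2-\tfrac12\Gamma(\delta-1)\Gamma(3+\delta)\,
\frac{r_1\,(e_2^2r_2+e_3^2r_3)}{e_1^2}~.
\label{T}
\ee
Here $r_i=|e_i|^{-2\delta}$, the last term is absent for $e_1=0$, and
\be
J_1=\int_0^\infty\rd^3s\;s_1F\,\Delta^{\delta-3}~,\qquad
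J_2=\int_0^\infty\rd^3s\;F\,\Delta^{\delta-2}~.
\ee
We have kept the $d$-dependent factors that were not needed in \cite{KM}. In
particular, the coefficient of $J_1$ is $d/2$ rather than $2$, because the
space-time integral produces the trace of the $d$-dimensional metric.

For $e_1=0$ and $e_2\neq0$ the integrals are finite, and \cite{KM} gives
$T=\frac16+\frac13=\frac12$. If all three charges vanish, $T=0$.

For $e_1\neq0$ we rescale the charges so that $e_1=-1$. The vector field
\be
V=\pa_{s_1}-e_2^{-1}\pa_{s_2}-e_3^{-1}\pa_{s_3}
\ee
annihilates $F$, and $V\Delta=-Q/e_2e_3$. We integrate $V(F\Delta^{\delta-1})$ and
$V(s_1F\Delta^{\delta-2})$. By homogeneity, an insertion of $Q$ multiplies $J_1$
by $2+2\delta$ and $J_2$ by $3+2\delta$. This gives
\be
\begin{aligned}
(1-\delta)(3+2\delta)J_2&=e_3B_2+e_2B_3-e_2e_3B_1~,\\
e_2e_3J_2+(2-\delta)(2+2\delta)J_1&=e_3B_2'+e_2B_3'~.
\end{aligned}
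\ee
The integrals over the faces $s_i=0$ factorize:
\be
\begin{aligned}
B_1&=r_2r_3\,\Gamma(2+\delta)^2/(e_2e_3)^2~,\\
B_2&=r_3\big\{\Gamma(4+\delta)\Gamma(\delta)+2\Gamma(3+\delta)\Gamma(1+\delta)/e_3
+\Gamma(2+\delta)^2/e_3^2\big\}~,\\
B_2'&=r_3\big\{\Gamma(4+\delta)\Gamma(\delta-1)\,e_3^2
+2\Gamma(3+\delta)\Gamma(\delta)\,e_3+\Gamma(2+\delta)\Gamma(1+\delta)\big\}~.
\end{aligned}
\ee
The expressions for $B_3$ and $B_3'$ follow by $2\leftrightarrow3$. Substituting
in (\ref{T}) and using $e_2+e_3=1$, we find
\be
T=\frac{(1+\delta)\,\Gamma(1+\delta)^2}{2(1-\delta)}
\Big\{r_2r_3-(3e_3+e_2)\,r_3-(3e_2+e_3)\,r_2\Big\}
\;\longrightarrow\;-\frac32~.
\ee
If $e_3=0$, the $s_3$-integral is elementary. It gives
$T=\frac32\,\delta\,\Gamma(2+\delta)\Gamma(\delta-1)$, which also tends to
$-\frac32$.

Thus every massive vector line contributes $-\frac32$ times the index of R,
whatever the charges. This cancels in the difference with $\cN=4$ SYM, by the
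finiteness condition. Every massless vector line contributes $\frac12$ times the
index of the massive hypermultiplets. By (\ref{b}), this leaves $\frac12b$ per
generator of $\fh$ in the difference. The difference in $C$ is therefore
$\frac14\tr(by_0^{-1})$, in agreement with (\ref{three}). On the ray of \cite{KM}
the $\cN=4$ term vanishes \cite{KM4}, and we recover (\ref{twoloop}).

\section{Quiver matrix models at strong coupling}

These matrix models have been studied at strong coupling in \cite{strong}. We
need only one limit, and give a short variational derivation of it.

Let $\sigma_i$ be the eigenvalue densities, normalized to $d_i$. By (\ref{reps})
and $\sA d=0$, they minimize
\be
S=\sum_i\xi_i\int x^2\sigma_i\,\rd x+\int_0^\infty\frac{\rd\nu}\nu
\Big(\hat\sigma^{\rm T}{\sf B}\,\hat\sigma-d^{\rm T}d\;\re^{-\nu}\Big)~,\qquad
{\sf B}=1+\tfrac12u\,\sA~.
\ee
Write $\xi_i=\bar\xi\,(d_i+\varepsilon_i)$, with $d^{\rm T}\varepsilon=0$ and
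$d_i+\varepsilon_i>0$. We let $\bar\xi\to0$ at fixed $\varepsilon$. The matrix
$\sA$ is positive on the orthogonal complement of $d$, and $\sA^{-1}$ denotes its
inverse there.

Let $\rho_0$ be the semicircle of radius $r=\sqrt{2/\bar\xi}$, so that
$\hat\rho_0=2J_1(r\nu)/r\nu$, with $J_1$ now the Bessel function. For a suitable
constant, the function
\be
U(x)=\bar\xi x^2-2\int\rho_0(x')\ln|x-x'|\,\rd x'-{\rm const}
\ee
vanishes on $[-r,r]$ and is positive outside. Putting
$\sigma_i=d_i\rho_0+\eta_i$, we obtain the identity
\be
S-S_0=\sum_i(d_i+\varepsilon_i)\int U\sigma_i\,\rd x+\int_0^\infty\frac{\rd\nu}\nu
\Big(\hat\eta^{\rm T}{\sf B}\,\hat\eta-2\hat\rho_0\,\varepsilon^{\rm T}\hat\eta\Big)~.
\label{ident}
\ee
Here $S_0$ is the value of $S$ at $\eta=0$, and it depends only on $\bar\xi$. For
$\varepsilon=0$ the minimum is at $\eta=0$, as stated in section 7.

{\it Lower bound.} The first term in (\ref{ident}) is non-negative. Completing
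the square in the second gives
\be
S-S_0\geq-\int_0^\infty\frac{\rd\nu}\nu\,\hat\rho_0^2\;
\varepsilon^{\rm T}{\sf B}^{-1}\varepsilon~.
\ee
The ratio $\varepsilon^{\rm T}{\sf B}^{-1}\varepsilon/\nu^2$ is bounded, and tends
to $\varepsilon^{\rm T}\sA^{-1}\varepsilon$ as $\nu\to0$. Also
$\int_0^\infty J_1(z)^2\,\rd z/z=\frac12$. By dominated convergence, the bound is
$-\bar\xi\,(\varepsilon^{\rm T}\sA^{-1}\varepsilon+o(1))$.

{\it Upper bound.} Let $\psi$ be smooth and even, with compact support in
$(-1,1)$. Take
\be
\eta=-r^{-3}\,\psi''(x/r)\;\sA^{-1}\varepsilon~.
\ee
For large $r$ the densities $\sigma_i$ are non-negative, and the first term in
(\ref{ident}) vanishes. The second term equals
\be
\frac{\varepsilon^{\rm T}\sA^{-1}\varepsilon}{r^2}\,
\Big\{\int_0^\infty z\,\Big(\hat\psi(z)-\frac{2J_1(z)}z\Big)^2\rd z-2\Big\}+o(r^{-2})~.
\ee
The integral can be made arbitrarily small by taking $\psi$ to be a slightly
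contracted and smoothed unit semicircle.

The two bounds show that
$(\min S-S_0)/\bar\xi\to-\varepsilon^{\rm T}\sA^{-1}\varepsilon$. The left-hand
side is concave in $\varepsilon$, and its gradient is the vector $M$ modulo $d$.
When concave functions converge to a differentiable limit, their gradients
converge too. Hence $\sA M\to-2\varepsilon$. Eq.~(\ref{quiver}) then gives
$C\to2N(d_i+\varepsilon_i)=2N\xi_i/\bar\xi$, which is (\ref{DBI}).

\end{document}
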